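# A short proof of exact recovery by the hollowed Lloyd algorithm in the bipartite stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndaoud, Sigalla and Tsybakov proved that the hollowed Lloyd algorithm exactly recovers the row communities of a bipartite stochastic block model when $p\gtrsim(\delta-1)^{-2}\max\{\sqrt{\log n_1/(n_1n_2)},\ \log n_1/n_2\}$. We give a short proof of their theorem, for the same algorithm and the whole parameter range. One exponentially weighted second moment of a single column replaces their combinatorial moment computation and both of their noise decompositions. The only non-elementary tool is the Golden–Thompson inequality.

## 1. The theorem

**Model.** Write $n=n_1$ and $N=n_2$. Fix labels $\eta\in\{\pm1\}^n$ and $\zeta\in\{\pm1\}^N$, and parameters $p\in(0,1/2)$ and $\delta\in(0,2)\setminus\{1\}$. We observe an $n\times N$ matrix $A$ of independent Bernoulli variables. The mean of $A_{ij}$ is $\delta p$ if $\eta_i=\zeta_j$, and $(2-\delta)p$ otherwise.

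Put $\varepsilon=|\delta-1|\in(0,1)$. After replacing $\zeta$ by $-\zeta$ if $\delta<1$, we have
$$\mathbb EA_{ij}=p+\varepsilon p\,\eta_i\zeta_j .$$
Let $\gamma=|\sum_i\eta_i|\,|\sum_j\zeta_j|/(nN)$ be the product of the two imbalances. In the notation of [NST], $\gamma\le\gamma_1\gamma_2$.

**Algorithm.** Let $H(M)$ be the matrix $M$ with its diagonal set to zero. Let $J$ be the $n\times N$ all-ones matrix, and let $\hat p$ be the average entry of $A$. For $q\in\mathbb R$ define
$$\Gamma(q)=H\big((A-qJ)(A-qJ)^\top\big).$$
Take an eigenvector $v$ for the largest eigenvalue of $\Gamma(\hat p)$, and set
$$x^0=\operatorname{sign}(v),\qquad x^{k+1}=\operatorname{sign}\big(\Gamma(\hat p)\,x^k\big).$$
The sign of $0$ may be chosen arbitrarily.

**Theorem 1** (Ndaoud, Sigalla and Tsybakov [NST, Theorem 2]). *There is an absolute constant $C$ with the following property. Suppose that $\gamma\le1/480$ and*
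$$p\ \ge\ C\varepsilon^{-2}\max\Big\{\sqrt{\frac{\log n}{nN}},\ \frac{\log n}{N}\Big\}.\tag{1}$$
*If $m>\frac{\log n}{2\log2}-\frac32$, then $\mathbb P(x^m\in\{\eta,-\eta\})\to1$ as $n\to\infty$, uniformly over the labels.*

### Previous work

Feldman, Perkins and Vempala [FPV] obtained exact recovery for $p\gtrsim\varepsilon^{-2}\log n/\sqrt{nN}$ when $N\ge n$. Florescu and Perkins [FP] used diagonal deletion to obtain almost full recovery by a spectral method. Theorem 1 improves the rate of [FPV] by a factor $\sqrt{\log n}$ when $N\ge n\log n$.

The proof in [NST] has four parts.

1. All matrix moments of a hollowed rank-one matrix are bounded by counting set partitions. The bounds are then inserted into Tropp's matrix Bernstein inequality [Tr].
2. For the operator norm, the noise is split into four terms, which are bounded separately.
3. For the row-wise "oracle" events, the noise is split into four other terms. These need several scalar Bernstein estimates, one of them conditional.
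4. The Davis–Kahan theorem, a rounding lemma and a contraction argument finish the proof.

Related work treats other algorithms and more general models.

- Braun and Tyagi [BT] allow more communities and prove a minimax lower bound, in the regime $N\gtrsim n\log n$. They also decompose the noise term by term.
- Braun [B] shows that a spectral method alone gives exact recovery, using a Feige–Ofek argument and leave-one-out analysis. The arXiv version assumes $N\gtrsim n\log^2n$, $Np^2=o(1)$, and $\varepsilon$ of constant order.
- The exact recovery results of [CLCPC] and [Q] require $p\sqrt{nN}\gtrsim\log(n+N)$.
- Other concentration bounds for hollowed Gram matrices use decoupling [LL] or trimming [VL].

None of these results contains Theorem 1. To my knowledge, the proof in [NST] is the only previous proof of the full statement.

### What is new

The contribution is the proof, which rests on three observations.

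- **A weighted second moment suffices.** The hollowed Gram matrix of one column $g$ has norm at most $S=\sum_i|g_i|$. The weight $e^{\theta S}$ factors over the coordinates, so the weighted second moment reduces to three one-variable estimates. The column need not be centered, so there are no cross terms.
- **The same estimate gives the row-wise bound.** For a symmetric $M$, both $M^2$ and $(M\eta)_l^2$ are built from the products $M_{il}M_{lk}$.
- **The noise $\Gamma(q)-\mathbb E\Gamma(q)$ is affine in $q$.** Bounding it at two fixed values of $q$ therefore bounds it at the random value $\hat p$.

These replace parts 1–3 above. In part 4, the spectral initializer is treated as one more Lloyd step.

The argument proves a stronger, nonasymptotic statement. Define
$$\kappa=\frac{\varepsilon^4p^2nN}{1+\varepsilon^2np},\qquad\text{so that}\qquad\frac1\kappa=\frac1{\varepsilon^4p^2nN}+\frac1{\varepsilon^2pN}.$$

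**Theorem 2.** *Let $0<\rho\le1/8$. Suppose that*
$$n\ge8/\rho,\qquad\gamma\le\rho/4,\qquad\kappa\ge2^{27}\rho^{-2}\log n .$$
*Then with probability at least $1-9/n$ there is a sign $\nu\in\{\pm1\}$ such that*
$$\#\{i:x_i^k\ne\nu\eta_i\}\le\rho^2(4\rho)^{2k+2}\,n\qquad\text{for all }k\ge0.\tag{2}$$

**Theorem 2 implies Theorem 1.** For $C\ge1$, condition (1) gives $\kappa\ge(C/2)\log n$. Take $C=2^{34}$, $\rho=1/8$ and $n\ge64$. The right side of (2) is then $4^{-k-4}n$, which is less than $1$ once $k>\frac{\log n}{2\log2}-4$. ∎

This also relaxes $1/480$ to $1/32$, and the failure probability $9/n$ is uniform in all parameters. The numerical constants are not optimized.

### Tools and credit

We use one external result, the **Golden–Thompson inequality** [G, Th]: for real symmetric matrices $U$ and $V$,
$$\operatorname{tr}e^{U+V}\le\operatorname{tr}(e^Ue^V).$$
Its use in Lemma 2 is the standard method of Ahlswede and Winter [AW]. Keeping an exponential weight inside a matrix second moment is a device used by Koltchinskii [K]. The contraction step in Lemma 3 is that of [NST], which follows [LZ, N].

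## 2. Proof of Theorem 2

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For a symmetric $n\times n$ matrix $M$, define
$$\Phi(M)=\begin{pmatrix}M&0\\0&\operatorname{Diag}(M\eta)\end{pmatrix},\qquad\|M\|_\eta=\|\Phi(M)\|=\max\{\|M\|,\|M\eta\|_\infty\}.$$
The map $\Phi$ is linear, so $\|\cdot\|_\eta$ is a norm. The operator norm of a symmetric matrix is at most its largest absolute row sum. Hence
$$\|M\|_\eta\le\max_i\sum_k|M_{ik}|.\tag{3}$$

Set
$$\lambda=\varepsilon^2p^2nN,\qquad K=2^{12},\qquad\sigma^2=Knp^2(1+\varepsilon^2np).$$
We will show that $\Gamma(\hat p)/\lambda$ is within $\rho$ of $\eta\eta^\top/n$ in the norm $\|\cdot\|_\eta$, and that this implies (2).

### 2.1 One column

**Lemma 1.** *Let $g\in[-1,1]^n$ have independent coordinates with $\mathbb E|g_i|\le4p$ and $|\mathbb Eg_i|\le2\varepsilon p$. Put $M=H(gg^\top)$ and $Y=\Phi(M)$. If $0<\theta\le\min\{\varepsilon,1/(8np)\}$, then*
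$$\mathbb E\cosh(\theta Y)\preceq e^{\theta^2\sigma^2}I .$$

*Proof.* By (3), $\|Y\|\le S:=\sum_i|g_i|$. Since $\cosh y\le1+y^2e^{|y|}$ for real $y$,
$$\cosh(\theta Y)\preceq I+\theta^2e^{\theta S}Y^2 .$$
It therefore suffices to show that every absolute row sum of $\mathbb E[e^{\theta S}Y^2]$ is at most $\sigma^2$.

Write $e^{\theta S}=\prod_if_i$ with $f_i=e^{\theta|g_i|}$. Since $0\le f_i-1\le2\theta|g_i|\le2$, we have
$$\mathbb Ef_i\le1+8\theta p\le1+\tfrac1n,\qquad|\mathbb Eg_if_i|\le2\varepsilon p+8\theta p\le10\varepsilon p,\qquad\mathbb Eg_i^2f_i\le12p .$$

The product $M_{il}M_{lk}$ is zero if $l\in\{i,k\}$, and equals $g_ig_l^2g_k$ otherwise. By independence, its weighted expectation factors over the coordinates. The coordinates outside $\{i,l,k\}$ contribute at most $(1+1/n)^n\le e$. Thus
$$\big|\mathbb E[e^{\theta S}M_{il}M_{lk}]\big|\le\begin{cases}e\,(12p)^2\le Kp^2,&i=k,\\[2pt]e\,(10\varepsilon p)^2(12p)\le K\varepsilon^2p^3,&i\ne k.\end{cases}$$

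The first block of $Y^2$ has entries $(M^2)_{ik}$, and the second block is diagonal with entries $(M\eta)_l^2$. These are
$$(M^2)_{ik}=\sum_lM_{il}M_{lk},\qquad(M\eta)_l^2=\sum_{i,k}\eta_i\eta_kM_{il}M_{lk}.$$
A row of either block involves at most $n$ products with $i=k$ and at most $n^2$ products with $i\ne k$. So every absolute row sum of $\mathbb E[e^{\theta S}Y^2]$ is at most $Knp^2+K\varepsilon^2n^2p^3=\sigma^2$. ∎

### 2.2 Summing the columns

For fixed $q$, put $\bar\Gamma(q)=\mathbb E\Gamma(q)$ and $D(q)=\Gamma(q)-\bar\Gamma(q)$.

**Lemma 2.** *For $q\in\{p-\varepsilon p,\ p+\varepsilon p\}$ and $0<t\le1$,*
$$\mathbb P\big(\|D(q)\|_\eta\ge t\lambda\big)\le4n\exp(-t^2\kappa/2^{16}).$$

*Proof.* The columns $g^{(1)},\dots,g^{(N)}$ of $A-qJ$ are independent. They satisfy the hypotheses of Lemma 1, because $q$ and all the $\mathbb EA_{ij}$ lie in $[p-\varepsilon p,\,p+\varepsilon p]\subset[0,2p]\subset[0,1]$. With $Y_j=\Phi(H(g^{(j)}g^{(j)\top}))$, we have $\Phi(D(q))=\sum_j(Y_j-\mathbb EY_j)$. Choose
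$$\theta=\frac{t\lambda}{4N\sigma^2}=\frac{t\varepsilon^2}{4K(1+\varepsilon^2np)}\le\min\Big\{\varepsilon,\frac1{8np}\Big\}.$$

Let $(Y_j')$ be an independent copy of $(Y_j)$, and let $\xi_1,\dots,\xi_N$ be uniform signs, independent of each other and of everything else. Put $R_j=\theta\sum_{l\le j}\xi_lY_l$. The usual symmetrization gives
$$\mathbb Ee^{\frac\theta2\|D(q)\|_\eta}\le\mathbb Ee^{\frac\theta2\|\sum_j\xi_j(Y_j-Y_j')\|}\le\mathbb Ee^{\|R_N\|}\le2\,\mathbb E\operatorname{tr}e^{R_N}.$$
The first step uses Jensen's inequality and the symmetry of $Y_j-Y_j'$. The second uses convexity of $X\mapsto e^{\|X\|}$. The third holds because $e^{\|R\|}\le\operatorname{tr}e^R+\operatorname{tr}e^{-R}$ and $-R_N$ has the law of $R_N$.

By Golden–Thompson, independence and Lemma 1,
$$\mathbb E\operatorname{tr}e^{R_j}\le\operatorname{tr}\big(\mathbb Ee^{R_{j-1}}\cdot\mathbb E\cosh(\theta Y_j)\big)\le e^{\theta^2\sigma^2}\,\mathbb E\operatorname{tr}e^{R_{j-1}}.$$
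Since $\operatorname{tr}e^{R_0}=2n$, Markov's inequality yields
$$\mathbb P\big(\|D(q)\|_\eta\ge t\lambda\big)\le4n\exp\Big(N\theta^2\sigma^2-\frac{\theta t\lambda}2\Big)=4n\exp\Big(-\frac{t^2\lambda^2}{16N\sigma^2}\Big).$$
Finally, $\lambda^2/(N\sigma^2)=\kappa/K$ and $16K=2^{16}$. ∎

### 2.3 The algorithm

**Lemma 3.** *Suppose that $B:=\Gamma(\hat p)/\lambda=\eta\eta^\top/n+Z$ with $\|Z\|_\eta\le\rho\le1/8$. Then (2) holds for some sign $\nu$.*

*Proof.* The largest eigenvalue $\mu$ of $B$ satisfies $\mu\ge\eta^\top B\eta/n\ge1-\rho>\|Z\|$. Hence its eigenvector $v$ is not orthogonal to $\eta$. The hypothesis is unchanged if $\eta$ is replaced by $-\eta$, and $x^0$ is unchanged if $v$ is multiplied by a positive number. So we may assume that $\eta^\top v=n$. Let $e_k=\#\{i:x_i^k\ne\eta_i\}$.

*One step.* Let $x\in\mathbb R^n$ satisfy $\eta^\top x\ge3n/4$. Then
$$\eta_i(Bx)_i=\frac{\eta^\top x}n+\eta_i(Z\eta)_i+\eta_i\big(Z(x-\eta)\big)_i\ \ge\ \frac12-\big|\big(Z(x-\eta)\big)_i\big| .$$
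A wrong sign at $i$ therefore forces $|(Z(x-\eta))_i|\ge1/2$. Consequently
$$\#\{i:\operatorname{sign}(Bx)_i\ne\eta_i\}\le4\rho^2\|x-\eta\|^2.\tag{4}$$

*Start.* The vector $u=v-\eta$ is orthogonal to $\eta$, so
$$(1-\rho)\|u\|^2\le\mu\,u^\top v=u^\top Bv=u^\top Zv\le\rho\|u\|\big(\sqrt n+\|u\|\big).$$
This gives $\|u\|\le2\rho\sqrt n$. Since $x^0=\operatorname{sign}(v)=\operatorname{sign}(Bv)$, applying (4) to $x=v$ gives $e_0\le16\rho^4n\le n/8$.

*Iteration.* If $e_k\le n/8$, then $\eta^\top x^k\ge3n/4$ and $\|x^k-\eta\|^2\le4e_k$. By (4), $e_{k+1}\le(4\rho)^2e_k\le n/8$. Induction gives (2). ∎

### 2.4 Conclusion

Put $t=\rho/32$, so that $t^2\kappa\ge2^{17}\log n$.

*The estimate $\hat p$.* Write $\hat p=p+s\varepsilon p$. Then $|\mathbb Es|=\gamma$ and
$$\operatorname{Var}s\le\frac2{\varepsilon^2pnN}\le\frac2{n\kappa}\le\frac{t^2}n .$$
By Chebyshev's inequality and Lemma 2, with probability at least $1-1/n-8/n$ we have
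$$|s|\le\gamma+t\le1,\qquad\|D(p-\varepsilon p)\|_\eta\le t\lambda,\qquad\|D(p+\varepsilon p)\|_\eta\le t\lambda .$$
We work on this event. Below, $\bar\Gamma(\hat p)$ and $D(\hat p)$ denote the functions $\bar\Gamma$ and $D$ evaluated at $q=\hat p$.

*The noise.* The matrix $\Gamma(q)$ is a quadratic polynomial in $q$ whose leading coefficient $H(JJ^\top)$ is deterministic. Hence $D(q)$ is affine in $q$, and $q\mapsto\|D(q)\|_\eta$ is convex. Since $\hat p$ lies between $p-\varepsilon p$ and $p+\varepsilon p$, we get $\|D(\hat p)\|_\eta\le t\lambda$.

*The mean.* The matrix $\bar\Gamma(\hat p)$ has zero diagonal. For $i\ne k$, independence gives $\bar\Gamma(q)_{ik}=\sum_j(\mathbb EA_{ij}-q)(\mathbb EA_{kj}-q)$. Therefore
$$\frac{\bar\Gamma(\hat p)_{ik}}\lambda=\frac1{nN}\sum_j(\eta_i\zeta_j-s)(\eta_k\zeta_j-s).$$
Each summand is within $2|s|+s^2\le3|s|$ of $\eta_i\eta_k$. By (3), $\|\bar\Gamma(\hat p)/\lambda-\eta\eta^\top/n\|_\eta\le3|s|+1/n$.

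Adding the two bounds gives
$$\Big\|\frac{\Gamma(\hat p)}\lambda-\frac{\eta\eta^\top}n\Big\|_\eta\le4t+3\gamma+\frac1n\le\frac\rho8+\frac{3\rho}4+\frac\rho8=\rho .$$
Lemma 3 now gives (2), and Theorem 2 is proved. ∎

## 3. Two further consequences

**The spectral theorem of [NST].** Their Theorem 1 also follows, with the same dependence on its parameter $\alpha\in(0,1)$. Suppose that $\gamma\le\sqrt\alpha/96$ and that (1) holds with $C\ge2^{34}/\sqrt\alpha$. For large $n$, Theorem 2 applies with $\rho=\alpha^{1/4}/8$. With probability at least $1-9/n$, it gives
$$\min_{\nu=\pm1}\|x^0-\nu\eta\|_1\le32\rho^4n<\alpha n .$$
This is part (i) of their theorem. If $\gamma\to0$ and $C\to\infty$, the same bound applies eventually for every fixed $\alpha$. This is almost full recovery, which is part (ii).

**Weighted graphs.** The proof uses only that the $A_{ij}$ are independent, lie in $[0,1]$, and have the stated means. In particular, these assumptions give $\operatorname{Var}A_{ij}\le\mathbb EA_{ij}\le2p$. Theorems 1 and 2 therefore hold unchanged for all such edge weights.

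## References

Theorem numbers for [NST] refer to the arXiv version.

- **[AW]** R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, *IEEE Trans. Inform. Theory* 48 (2002), 569–579.
- **[B]** G. Braun, Strong consistency guarantees for clustering high-dimensional bipartite graphs with the spectral method, *Electron. J. Stat.* 18 (2024), 2798–2823. arXiv:2304.06903.
- **[BT]** G. Braun and H. Tyagi, Minimax optimal clustering of bipartite graphs with a generalized power method, *Inf. Inference* 12 (2023). arXiv:2205.12104.
- **[CLCPC]** C. Cai, G. Li, Y. Chi, H. V. Poor and Y. Chen, Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees, *Ann. Statist.* 49 (2021).
- **[FPV]** V. Feldman, W. Perkins and S. Vempala, Subsampled power iteration: a unified algorithm for block models and planted CSP's, *NIPS* 2015.
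- **[FP]** L. Florescu and W. Perkins, Spectral thresholds in the bipartite stochastic block model, *COLT* 2016.
- **[G]** S. Golden, Lower bounds for the Helmholtz function, *Phys. Rev.* 137 (1965), B1127–B1128.
- **[K]** V. Koltchinskii, Von Neumann entropy penalization and low-rank matrix estimation, *Ann. Statist.* 39 (2011), 2936–2973.
- **[LL]** J. Lei and K. Z. Lin, Bias-adjusted spectral clustering in multi-layer stochastic block models. arXiv:2003.08222.
- **[LZ]** Y. Lu and H. H. Zhou, Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099.
- **[N]** M. Ndaoud, Sharp optimal recovery in the two component Gaussian mixture model, *Ann. Statist.* 50 (2022).
- **[NST]** M. Ndaoud, S. Sigalla and A. B. Tsybakov, Improved clustering algorithms for the Bipartite Stochastic Block Model, *IEEE Trans. Inform. Theory* 68 (2022), 1960–1975. arXiv:1911.07987.
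- **[Q]** H. Qing, Exact community recovery in bipartite networks. arXiv:2609.12445.
- **[Th]** C. J. Thompson, Inequality with applications in statistical mechanics, *J. Math. Phys.* 6 (1965), 1812–1813.
- **[Tr]** J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), 389–434.
- **[VL]** I. Välimaa and L. Leskelä, Consistent spectral clustering in sparse tensor block models. arXiv:2501.13820.
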